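\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[hidelinks,breaklinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title[The maximal action by Gaussian comparison]{The maximal action of curves in a Brownian potential by Gaussian comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider piecewise linear graphs over $[0,L]$, with an action given by the white noise under the graph minus the Dirichlet energy. Otto and Palmieri proved that the maximal action per length is $a^*\ln L+O(1)$ for a deterministic $a^*\in(0,\infty)$, the error being bounded in the Orlicz norm of exponent $3/2$. We give a short proof of this theorem, and of its refinement on the equipartition of the action among scales.

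\smallskip

The increments of the field term have the $L^1$ distance as their variance. The Sudakov--Fernique inequality therefore turns the triangle inequality into exact sub-additivity in the number of scales, and a reverse triangle inequality into super-additivity up to a constant. The argument needs no variation of boundary data, no counting of configurations, no pointwise bound on maximizers and no buckling.
\end{abstract}

\maketitle

\tableofcontents

\section{The main result}

\subsection{Problem setting: action and covariance}

Let $L=2^n$. A configuration is a continuous function $h\colon[0,L]\to\R$ that is affine between consecutive integers and vanishes at $0$ and $L$. Given a white noise $\xi$ on $\R^2$, set
\begin{align*}
D(h):=\frac12\int_0^Ldx\,\Big(\frac{dh}{dx}\Big)^2,\qquad
W(h):=\int_0^Ldx\int_0^{h(x)}dy\,\xi.
\end{align*}
The action is $S:=W-D$, and the object of study is
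\begin{align*}
A_L:=\sup\{\,S(h)/L\;|\;h\text{ a configuration}\,\}.
\end{align*}
The process $W$ is centered Gaussian, with law determined by
\begin{align}\label{cov}
W(0)=0,\qquad \Var\big(W(h)-W(\tilde h)\big)=\int|h-\tilde h|.
\end{align}
We always take its continuous version, which exists by Kolmogorov's criterion.

\subsection{Dyadic scales and invariances in law}

Dilating both axes by the same factor multiplies $D$, and in law $W$, by that factor. From now on we therefore work on $[0,1]$, with mesh size $2^{-n}$.

\medskip

A dyadic interval $I\subset[0,1]$ is of generation $k$ if $|I|=2^{-k}$. It carries the tent function $\phi_I:=\operatorname{dist}(\cdot,\R\setminus I)$, which satisfies $0\le\phi_I\le|I|/2$. For integers $0\le i\le j$ let
\begin{align*}
V_{i,j}:=\operatorname{span}\{\,\phi_I\;|\;I\text{ of generation }k,\ i\le k<j\,\},
\end{align*}
so that $V_{0,n}$ is the rescaled configuration space. For $h=\sum_It_I\phi_I$ we denote by $h_k$ the part of the sum of generation $k$. The derivatives of the tents are the Haar functions, whence
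\begin{align}\label{orth}
D=\sum_kD_k,\qquad\text{where}\quad D_k(h):=D(h_k)=\frac12\sum_{|I|=2^{-k}}|I|\,t_I^2.
\end{align}
We write
\begin{align*}
M_n:=\sup_{V_{0,n}}S=_{\rm law}A_{2^n},\qquad a_n:=\E M_n.
\end{align*}

\medskip

Two invariances will be used. The restrictions of an element of $V_{i,j}$ to the intervals of generation $i$ can be chosen separately, and they see disjoint strips of the noise. Dilating each strip by $2^i$ we find, for $\theta>0$,
\begin{align}\label{scal}
\sup_{V_{i,j}}(W-\theta D)=_{\rm law}
\text{the average of $2^i$ i.i.d.\ copies of}\ \sup_{V_{0,j-i}}(W-\theta D).
\end{align}
Moreover, \eqref{cov} shows that for deterministic $u$
\begin{align}\label{shift}
W(u+\cdot)-W(u)=_{\rm law}W.
\end{align}

\subsection{Statement of the result}

As in \cite{OP}, errors are measured in the norm
\begin{align*}
\|X\|_{3/2}:=\inf\big\{\,N>0\;\big|\;\E\exp\big((|X|/N)^{3/2}\big)\le e\,\big\}.
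\end{align*}
The letter $C$ stands for a finite universal constant that may change from one occurrence to the next.

\begin{theorem}[{Otto-Palmieri \cite[Theorem 1]{OP}}]\label{T:1}
For some deterministic $a^*\in(0,\infty)$ and all dyadic $L$,
\begin{align*}
\|A_L-a^*\ln L\|_{3/2}\le C.
\end{align*}
\end{theorem}

Our contribution is the proof. It also determines the sign of the mean error,
\begin{align*}
0\le\E A_L-a^*\ln L\le C,
\end{align*}
so that every finite system gives an upper bound on $a^*$.

\subsection{Refinement of the result: the share of each scale}

The same method gives the second theorem of \cite{OP}. Let $h^*$ be a (measurably chosen) maximizer of $S$ on $V_{0,n}$, and let $h^*_{<m}:=\sum_{k<m}h^*_k$ be its linear interpolation on the grid of size $2^{-m}$.

\begin{theorem}[{Otto-Palmieri \cite[Theorem 2]{OP}}]\label{T:2}
For $0\le m<m'\le n$,
\begin{align*}
\big\|S(h^*_{<m'})-S(h^*_{<m})-a^*\ln2^{m'-m}\big\|_{3/2}\le C.
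\end{align*}
\end{theorem}

The two scales in the original statement are $l=2^{-m}L$ and $l'=2^{-m'}L$. The proof of Theorem~\ref{T:1} does not depend on this refinement.

\section{Motivation and context}

\subsection{Leighton-Shor and Ding-Wirth on the planar problems}

The action $W-D$ is the small-slope approximation of a competition between white noise and perimeter in the plane. That competition governs the minimax matching problem of Leighton and Shor \cite{LS} and the correlation length of the random-field Ising model found by Ding and Wirth \cite{DW}. Cheng, Otto and Palmieri \cite{COP} use Theorem~\ref{T:1} as an input to identify the leading constant in the planar problem; for the passage to matching, see \cite{COPW}.

\subsection{Otto-Palmieri-Wagner and Dembin-Elboim-Peled on a semi-discrete model}

In a closely related model, the field term is a sum of independent Brownian motions attached to the lattice sites. For it, Otto, Palmieri and Wagner \cite{OPW} proved that the maximal action per length, divided by $\ln L$, converges to a positive constant. The decomposition \eqref{orth}, and the insight that every scale carries Dirichlet energy of order one, come from their work. Dembin, Elboim and Peled \cite{DEP}, building on \cite{DEHP}, showed for the same model that the fluctuations are of order one, with the sharp tail exponent $3/2$.

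\subsection{Otto-Palmieri on the order-one error}

The only previous proof of Theorem~\ref{T:1} that we know is the one in \cite{OP}. We keep its plan, which is to show that $a_n$ is additive up to a constant by splitting a configuration into a coarse and a fine part. The obstacle is that the noise seen by the fine part depends on the coarse part, which is random.

\medskip

In \cite{OP} this is overcome by sorting the coarse parts into bins, counting the bins, and taking a union bound. This calls for two auxiliary actions, maximized and minimized over boundary data, and for a gluing construction that relates them. It also calls for bounds on the height and the Dirichlet energy of maximizers that are uniform in the boundary data. These estimates depend on each other and are closed simultaneously.

\medskip

We instead compare $W$ with a process in which the coarse and the fine part see independent noises, so that the obstacle does not arise. The estimates of \cite{OP} for varying boundary data are then not needed, and we do not reprove them. No result of the papers cited so far is used. Besides textbook facts, we rely on the two classical inequalities recalled next.

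\subsection{Sudakov-Fernique on Gaussian comparison}

Let $X$ and $Y$ be Gaussian processes on a finite set $T$, with $\E X_t=\E Y_t$ for all $t$. Then
\begin{align}\label{SF}
\begin{split}
&\Var(X_s-X_t)\le\Var(Y_s-Y_t)\quad\text{for all }s,t\in T\\
&\text{implies}\qquad\E\sup_TX\le\E\sup_TY.
\end{split}
\end{align}
This non-centered form of the Sudakov--Fernique inequality is due to Vitale \cite{V00}; see \cite{Ch} for a short proof. By monotone convergence it holds for countable $T$, with the value $+\infty$ allowed. Hence it holds for continuous processes on a finite-dimensional space.

\medskip

Deriving additivity properties from Gaussian comparison is an idea familiar from the work of Guerra and Toninelli \cite{GT} on spin glasses. Comparison with hierarchical fields is standard for the maximum of the Gaussian free field, see \cite{BZ}.

\subsection{Talagrand and Bobkov-G\"otze on infimum convolution}

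Let $\gamma$ be a standard Gaussian vector in $\R^d$, and let $f,g$ be bounded and continuous. Talagrand's transportation inequality \cite{T96}, in the dual form of Bobkov and G\"otze \cite{BG} (see also \cite{BGL}), states that
\begin{align}\label{IC}
\begin{split}
&g(x)\le f(x+y)+\tfrac12|y|^2\quad\text{for all }x,y\in\R^d\\
&\text{implies}\qquad\ln\E e^{g(\gamma)}\le\E f(\gamma).
\end{split}
\end{align}
We use it in the following form, derived in the appendix: for a Gaussian process $X$ on a countable set, not necessarily centered, and for every real $\lambda\ne0$,
\begin{align}\label{Lap}
\ln\E\exp\big(\lambda\sup_tX_t\big)\le\lambda\,\E\sup_t\Big(X_t+\frac\lambda2\Var X_t\Big).
\end{align}
For $\lambda>0$ this is a version of the exponential inequality of Tsirelson and Vitale, see \cite{V96}.

\section{Strategy of proof}

This section proves Theorem~\ref{T:1} in full. Only \eqref{Lap} and two routine lemmas, none of which involves the model, are left to the appendix.

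\subsection{Sub-additivity from the triangle inequality}

Let $i\le m\le j$, and let $W'$ be an independent copy of $W$. For $u,\tilde u\in V_{i,m}$ and $v,\tilde v\in V_{m,j}$ we have
\begin{align*}
\int|(u+v)-(\tilde u+\tilde v)|\le\int|u-\tilde u|+\int|v-\tilde v|.
\end{align*}
By \eqref{cov}, the two sides are the variances of the increments of $W(u+v)$ and of $W(u)+W'(v)$. Thus \eqref{SF} yields:

\begin{lemma}\label{L:sub}
For deterministic continuous functions $F$ on $V_{i,m}$ and $G$ on $V_{m,j}$,
\begin{align*}
\E\sup_{u,v}\big(W(u+v)-F(u)-G(v)\big)\le\E\sup_{V_{i,m}}(W-F)+\E\sup_{V_{m,j}}(W-G).
\end{align*}
In particular, by \eqref{orth} and \eqref{scal}, $a_n\le a_m+a_{n-m}$ for $0\le m\le n$.
\end{lemma}

The space $V_{0,1}$ is spanned by the single tent $\phi=\phi_{[0,1]}$. Here $D(t\phi)=t^2/2$, and $t\mapsto2W(t\phi)$ is a two-sided Brownian motion. Hence $a_1\ge\E S(\phi)_+>0$, while Lemma~\ref{L:fbm} gives
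\begin{align*}
a_1\le b:=\E\sup_{V_{0,1}}(W-\tfrac12D)<\infty.
\end{align*}
By Lemma~\ref{L:sub}, and since the spaces $V_{0,n}$ increase,
\begin{align}\label{crude}
0=a_0<a_1\le a_2\le\cdots\qquad\text{and}\qquad a_n\le bn.
\end{align}

\subsection{Penalizing the scales next to a cut}

Given a generation $m\ge0$, at which we are going to cut, we introduce the weights
\begin{align}\label{weights}
w_k:=2^{-|k-m|/4},\qquad\text{which satisfy}\quad
\sum_{k\in\mathbb{Z}}w_k\le12,\quad\sum_{k\ge m}w_k^2\le4.
\end{align}
We write $w_I:=w_k$ if $I$ is of generation $k$, and define the penalty
\begin{align}\label{Q}
Q_m(h):=\frac1{24}\sum_kw_kD_k(h)=\frac1{48}\sum_Iw_I|I|\,t_I^2.
\end{align}
It will absorb all error terms. The next lemma, which takes the place of the regularity theory for maximizers, says that it comes at a bounded price.

\begin{lemma}\label{L:pen}
If $m=i$ or $m=j$, then
\begin{align*}
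a_{j-i}-C\le\E\sup_{V_{i,j}}(S-Q_m)\le\E\sup_{V_{i,j}}(S+Q_m)\le a_{j-i}+C.
\end{align*}
\end{lemma}

{\sc Proof.} For $i\le k<j$ we split $V_{i,j}=V_{i,k}\oplus V_{k,k+1}\oplus V_{k+1,j}$. Two applications of Lemma~\ref{L:sub}, together with \eqref{scal}, give
\begin{align*}
\E\sup_{V_{i,j}}(S+\tfrac12D_k)\le a_{k-i}+b+a_{j-k-1}.
\end{align*}
By \eqref{weights}, $S+Q_m$ is a convex combination of the functionals $S+\frac12D_k$, with coefficients $w_k/12$, and of $S$. Therefore, for any $m$,
\begin{align}\label{conv}
\E\sup_{V_{i,j}}(S+Q_m)-a_{j-i}\le\sum_{k=i}^{j-1}\frac{w_k}{12}\big(a_{k-i}+b+a_{j-k-1}-a_{j-i}\big).
\end{align}
If $m\in\{i,j\}$, one of the indices $k-i$ and $j-k-1$ is at most $|k-m|$, and the other is at most $j-i$. By \eqref{crude} the bracket is then at most $b(1+|k-m|)$, so the sum is at most $C$. The lower bound follows from the upper one, because $2\sup S\le\sup(S+Q_m)+\sup(S-Q_m)$.
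\qed

\subsection{Super-additivity from a reverse triangle inequality}

We now estimate the loss in the triangle inequality. The point is that it is bounded by a sum over individual tents, with weights that decay geometrically away from the cut.

\begin{lemma}\label{L:rev}
Let $h=\sum_It_I\phi_I=u+v$ with $u\in V_{0,m}$ and $v\in V_{m,n}$. Then
\begin{align}\label{rev}
\int|u|+\int|v|\le\int|h|+2\sum_Iw_I^2|I|^2\big(|t_I|^{1/2}+t_I^2\big).
\end{align}
\end{lemma}

{\sc Proof.} Let $\rho:=2^{-m}$. Pointwise we have
\begin{align*}
|u|+|v|-|u+v|\le2\min\{|u|,|v|\}\le2\big(\sqrt{\rho|u|}+v^2/\rho\big),
\end{align*}
as one sees by distinguishing whether the minimum is below or above $\rho$. The intervals contributing to $u$ satisfy $\rho=w_I^4|I|$. Since the square root is sub-additive,
\begin{align*}
\int\sqrt{\rho|u|}\le\sum_{|I|>\rho}\rho^{1/2}|I|^{3/2}|t_I|^{1/2}=\sum_{|I|>\rho}w_I^2|I|^2|t_I|^{1/2}.
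\end{align*}
The intervals contributing to $v$ satisfy $|I|=w_I^4\rho$. By Cauchy--Schwarz and \eqref{weights}, $v^2\le4\sum_{k\ge m}w_k^{-2}h_k^2$. Since tents of the same generation do not overlap,
\begin{align}\label{L2}
\int\frac{v^2}{\rho}\le\sum_{|I|\le\rho}w_I^{-2}\frac{|I|^3}{\rho}\,t_I^2=\sum_{|I|\le\rho}w_I^2|I|^2t_I^2.
\end{align}
The three displays combine to \eqref{rev}.
\qed

\medskip

The last term in \eqref{rev} is itself the variance of an increment. Let $B$ be a two-sided fractional Brownian motion of Hurst index $1/4$, and let $\zeta$ be an independent standard Gaussian. Then $X(t):=\sqrt2\,(B(t)+\zeta t)$ satisfies
\begin{align*}
\Var\big(X(t)-X(s)\big)=2\big(|t-s|^{1/2}+(t-s)^2\big).
\end{align*}
Take copies $X_I$ of $X$, independent of each other and of $W$, and set
\begin{align*}
Z(h):=\sum_Iw_I|I|\,X_I(t_I).
\end{align*}
Applied to the difference of two configurations, \eqref{rev} says that the increments of $W(u)+W'(v)$ have no larger variance than those of $W(h)+Z(h)$. We subtract $(D+Q_m)(h)=(D+Q_m)(u)+(D+Q_m)(v)$ from both processes and obtain from \eqref{SF}
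\begin{align*}
\E\sup_{V_{0,m}}(S-Q_m)+\E\sup_{V_{m,n}}(S-Q_m)
&\le\E\sup_{V_{0,n}}(S+Z-Q_m)\\
&\le a_n+\E\sup_{V_{0,n}}(Z-Q_m).
\end{align*}
By Lemma~\ref{L:pen}, the left-hand side is at least $a_m+a_{n-m}-C$. By \eqref{Q}, the last supremum is taken in each coordinate $t_I$ separately:
\begin{align*}
\E\sup_{V_{0,n}}(Z-Q_m)=\Big(\sum_{k=0}^{n-1}w_k\Big)\,\E\sup_{t\in\R}\Big(X(t)-\frac{t^2}{48}\Big)\le C,
\end{align*}
where we used \eqref{weights} and Lemma~\ref{L:fbm}. We have proved:

\begin{lemma}\label{L:super}
For $0\le m\le n$ we have $a_m+a_{n-m}\le a_n+C$.
\end{lemma}

\subsection{Control of fluctuations}

The penalty also dominates the variance of the field term. Since $w_I|I|\le\rho$ for $|I|\le\rho$, estimate \eqref{L2} gives for $v\in V_{m,n}$
\begin{align}\label{Poinc}
\Big(\int|v|\Big)^2\le\int\frac{v^2}{\rho^2}\le48\,Q_m(v).
\end{align}
By Young's inequality, for every real $\lambda$,
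\begin{align}\label{Young}
\frac{|\lambda|}2\int|v|\le\frac14Q_m(v)+12\lambda^2.
\end{align}
We apply \eqref{Lap} to $S$ on $V_{0,n}$, for which $\Var S(h)=\int|h|$, and insert \eqref{Young} with $m=0$. For $\lambda>0$ this yields, by Lemma~\ref{L:pen},
\begin{align*}
\ln\E e^{\lambda M_n}&\le\lambda\,\E\sup_{V_{0,n}}(S+Q_0)+12\lambda^3\le\lambda a_n+C\lambda+12\lambda^3,\\
\ln\E e^{-\lambda M_n}&\le-\lambda\,\E\sup_{V_{0,n}}(S-Q_0)+12\lambda^3\le-\lambda a_n+C\lambda+12\lambda^3.
\end{align*}
The exponent $3/2$ is the one conjugate to $3$. Indeed, Lemma~\ref{L:tail} applied to $\pm(M_n-a_n)$ gives:

\begin{lemma}\label{L:conc}
For all $n$ we have $\|M_n-a_n\|_{3/2}\le C$.
\end{lemma}

\subsection{Divergence and proof of Theorem~\ref{T:1}}

In view of Lemma~\ref{L:super}, a qualitative statement will suffice for the positivity of $a^*$.

\begin{lemma}\label{L:div}
The sequence $(a_n)$ is unbounded.
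\end{lemma}

{\sc Proof.} Fix $m$ and a finite set $T\subset V_{0,m}$. For $u\in T$ and $n\ge m$, consider the gain from generation $n$ alone,
\begin{align*}
G_n(u):=\sup_{v\in V_{n,n+1}}\big(S(u+v)-S(u)\big).
\end{align*}
By \eqref{orth}, \eqref{shift} and \eqref{scal}, it is distributed as the average of $2^n$ independent copies of $M_1$. The law of large numbers gives $\E|G_n(u)-a_1|\to0$ as $n\to\infty$. Now
\begin{align*}
a_{n+1}\ge\E\max_{u\in T}\big(S(u)+G_n(u)\big)\ge\E\max_TS+a_1-\sum_{u\in T}\E|G_n(u)-a_1|.
\end{align*}
We let $n\to\infty$, and then let $T$ increase to a dense subset of $V_{0,m}$. This shows $\sup_na_n\ge a_m+a_1$ for every $m$. Since $a_1>0$, the supremum is infinite.
\qed

\medskip

{\sc Proof of Theorem~\ref{T:1}.} By Lemmas~\ref{L:sub} and~\ref{L:super}, the sequence $a_n$ is sub-additive and the sequence $a_n-C$ is super-additive. By Fekete's lemma,
\begin{align*}
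\alpha:=\lim_{n\to\infty}\frac{a_n}n=\inf_{n\ge1}\frac{a_n}n=\sup_{n\ge1}\frac{a_n-C}n\in[0,b].
\end{align*}
Thus $\alpha n\le a_n\le\alpha n+C$, and Lemma~\ref{L:div} forces $\alpha>0$. With Lemma~\ref{L:conc} we arrive at
\begin{align}\label{final}
\|M_n-\alpha n\|_{3/2}\le C,
\end{align}
which is the claim with $a^*:=\alpha/\ln2$.
\qed

\section{Additional details: the share of each scale}

This section serves only Theorem~\ref{T:2}. Maximizers exist almost surely: Lemma~\ref{L:sub} gives $\E\sup_{V_{0,n}}(S+\frac12D)\le bn$, so that $S$ tends to $-\infty$ at infinity.

\medskip

Fix $0\le m\le n$ and $\rho=2^{-m}$. We write $h=u+v$ as in Lemma~\ref{L:rev}, and denote the action gained by the fine part by
\begin{align*}
R(h):=S(h)-S(u)=W(u+v)-W(u)-D(v).
\end{align*}
One more comparison shows that little is gained by optimizing it also in $u$.

\begin{lemma}\label{L:R}
We have $\E\sup_{V_{0,n}}(R-\frac14Q_m)\le a_{n-m}+C$.
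\end{lemma}

{\sc Proof.} Let $\tilde h=\tilde u+\tilde v$ be a second configuration and $\delta:=u-\tilde u$. Expanding the square with \eqref{cov}, we find
\begin{gather*}
\Var\big(R(h)-R(\tilde h)\big)=\int|v-\tilde v|+\int\Phi,\qquad\text{where}\\
\Phi:=|\delta|+|v|+|\tilde v|+|\delta+v-\tilde v|-|\delta+v|-|\delta-\tilde v|-|v-\tilde v|.
\end{gather*}
The expression $\Phi$ vanishes when one of $\delta,v,\tilde v$ does, and it is $4$-Lipschitz in each of them. Hence
\begin{align*}
\Phi\le4\min\{|\delta|,|v|,|\tilde v|\}\le4|\delta|^{1/2}\min\{|v|,|\tilde v|\}^{1/2}.
\end{align*}
For $|I|>\rho$, let $r_I$ be the integer part of $|I|^{-1}\int_I(|v|/\rho)^{1/2}$, and define $\tilde r_I$ likewise from $\tilde v$. Using $|\delta|^{1/2}\le\sum_{|I|>\rho}|t_I-\tilde t_I|^{1/2}\phi_I^{1/2}$ and $\rho=w_I^4|I|$, we get
\begin{align}\label{Phi}
\int\Phi\le4\sum_{|I|>\rho}w_I^2|I|^2\,|t_I-\tilde t_I|^{1/2}\big(1+\min\{r_I,\tilde r_I\}\big).
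\end{align}

\medskip

Take copies $B_{I,r}$, $r=0,1,\dots$, of the fractional Brownian motion $B$ of index $1/4$, independent of each other and of $W$, and set
\begin{align*}
Z'(h):=2\sum_{|I|>\rho}w_I|I|\sqrt{1+r_I}\;B_{I,r_I}(t_I).
\end{align*}
The variance of $Z'(h)-Z'(\tilde h)$ dominates the right-hand side of \eqref{Phi} term by term. If $r_I=\tilde r_I$ there is equality. Otherwise one uses independence and $|t_I|^{1/2}+|\tilde t_I|^{1/2}\ge|t_I-\tilde t_I|^{1/2}$. Thus \eqref{SF}, on a countable dense subset of $V_{0,n}$, allows us to replace $R(h)$ by $S(v)+Z'(h)$:
\begin{align*}
\E\sup(R-\tfrac14Q_m)\le a_{n-m}+\E\sup(Z'-\tfrac14Q_m).
\end{align*}

\medskip

It remains to bound the last term. By Jensen's inequality, \eqref{weights} and \eqref{Poinc},
\begin{align*}
\sum_{|I|>\rho}w_I|I|\,r_I^4\le12\int\frac{v^2}{\rho^2}\le CQ_m(v).
\end{align*}
Hence $\frac14Q_m(h)\ge c\sum_{|I|>\rho}w_I|I|(t_I^2+r_I^4)$ for a universal $c>0$. With $K$ from Lemma~\ref{L:fbm} and $Y:=2K+K^2/c$, we have $2\sqrt{1+r}\,B(t)-ct^2\le(1+r)Y$ for all $t$ and $r$. Maximizing over each pair $(t_I,r_I)$ separately, we obtain
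\begin{align*}
\E\sup(Z'-\tfrac14Q_m)&\le12\sum_{r\ge0}\E\big((1+r)Y-cr^4\big)_+\\
&\le12\,\E Y+12\sum_{r\ge1}\frac{(1+r)^2\,\E Y^2}{cr^4},
\end{align*}
which is a finite universal constant.
\qed

\medskip

{\sc Proof of Theorem~\ref{T:2}.} All suprema are over $V_{0,n}$. For $(i,j)=(0,n)$, the brackets in \eqref{conv} are at most $C$ by Lemma~\ref{L:super} and \eqref{crude}. Hence $\E\sup(S+Q_m)\le a_n+C$, now for every $m$. Consider
\begin{align*}
U:=\sup(S+\tfrac12Q_m),\qquad U':=\sup(R-\tfrac12Q_m).
\end{align*}
Since $\Var S(h)=\int|h|$ and $\Var R(h)=\int|v|$, we obtain from \eqref{Lap}, \eqref{Young} and Lemma~\ref{L:R} that for $\lambda>0$
\begin{align*}
\ln\E e^{\lambda U}&\le\lambda\,\E\sup(S+\tfrac12Q_m+\tfrac12Q_0)+12\lambda^3\le\lambda(a_n+C)+12\lambda^3,\\
\ln\E e^{\lambda U'}&\le\lambda\,\E\sup(R-\tfrac14Q_m)+12\lambda^3\le\lambda(a_{n-m}+C)+12\lambda^3.
\end{align*}
By Lemma~\ref{L:tail} and $a_k\le\alpha k+C$,
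\begin{align}\label{UU}
\|(U-\alpha n)_+\|_{3/2}+\|(U'-\alpha(n-m))_+\|_{3/2}\le C.
\end{align}
Testing both suprema with $h^*$ gives $U+U'\ge S(h^*)+R(h^*)=2M_n-S(h^*_{<m})$, so that
\begin{align*}
2M_n-U-U'\le S(h^*_{<m})\le M_m.
\end{align*}
Now \eqref{final} and \eqref{UU} imply $\|S(h^*_{<m})-\alpha m\|_{3/2}\le C$. The theorem follows from this bound for $m$ and $m'$.
\qed

\appendix

\section{Auxiliary lemmas}

{\sc Proof of \eqref{Lap}.} The hypothesis of \eqref{IC} is preserved when $f$ and $g$ are truncated at the same levels. By dominated convergence, \eqref{IC} thus extends to Lipschitz functions. For a finite index set, write $X_t=\mu_t+\sigma_t\cdot\gamma$ with $\mu_t\in\R$ and $\sigma_t\in\R^d$, and choose
\begin{align*}
g(x):=\lambda\max_t(\mu_t+\sigma_t\cdot x),\qquad
f(x):=\lambda\max_t\Big(\mu_t+\sigma_t\cdot x+\frac\lambda2|\sigma_t|^2\Big).
\end{align*}
Completing the square, we see that for either sign of $\lambda$
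\begin{align*}
f(x+y)+\frac12|y|^2=\lambda\max_t\Big(\mu_t+\sigma_t\cdot x+\frac{|y+\lambda\sigma_t|^2}{2\lambda}\Big)\ge g(x).
\end{align*}
So \eqref{IC} gives \eqref{Lap}. For a countable index set, we exhaust it by finite subsets and use monotone convergence on both sides.
\qed

\begin{lemma}\label{L:fbm}
Let $B$ be a two-sided fractional Brownian motion of Hurst index $H\in(0,1)$, that is, a continuous centered Gaussian process on $\R$ with $B(0)=0$ and $\Var(B(t)-B(s))=|t-s|^{2H}$. There is a random variable $K$ with finite moments of all orders such that
\begin{align*}
|B(t)|\le K(1+|t|)\quad\text{for all }t.
\end{align*}
In particular, $\sup_t(B(t)-ct^2)\le K+K^2/(4c)$ is integrable for every $c>0$. Both statements persist for $B(t)+\zeta t$ with $\zeta$ Gaussian.
\end{lemma}

{\sc Proof.} Let $K_j:=\sup_{|t|\le2^j}|B(t)|$. All moments of $K_0$ are finite by Fernique's integrability theorem \cite[Section 2.8]{Bo}, and $K_j=_{\rm law}2^{jH}K_0$. By Minkowski's inequality, all moments of $K:=\sum_{j\ge0}2^{1-j}K_j$ are finite. If $j\ge0$ is minimal with $|t|\le2^j$, then $|B(t)|\le K_j\le2^{j-1}K\le K(1+|t|)$. For $B(t)+\zeta t$, replace $K$ by $K+|\zeta|$.
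\qed

\begin{lemma}\label{L:tail}
Let $\kappa\ge0$, and suppose that $\ln\E e^{\lambda Y}\le\kappa\lambda+12\lambda^3$ for all $\lambda>0$. Then $\|Y_+\|_{3/2}\le\kappa+9$.
\end{lemma}

{\sc Proof.} For $\nu>0$, Markov's inequality with $\lambda=\sqrt\nu/6$ gives
\begin{align*}
\mathbb{P}(Y-\kappa\ge\nu)\le\exp(-\lambda\nu+12\lambda^3)=\exp(-\nu^{3/2}/9).
\end{align*}
Hence $((Y-\kappa)_+/9)^{3/2}$ is stochastically dominated by an exponential variable $E$ of mean $1/3$. Since $\E e^E=3/2\le e$, we have $\|(Y-\kappa)_+\|_{3/2}\le9$.
\qed

\end{document}
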